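# A sharp Schwarz lemma for barycentric extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Luo's conjecture that the barycentric extension of a rational map of degree $d$ is $d$-Lipschitz on hyperbolic $3$-space, and we determine all cases of equality. More generally, the extension of a $K$-quasiregular self-map of $S^n$ of degree $d$ is $(Kd)^{1/(n-1)}$-Lipschitz. This is sharp in every dimension, and we classify the extremal maps. We also prove a local version, in which the degree is replaced by a local valence, and a linear bound for rational maps between projective spaces of any dimension.

## 1. Introduction

Let $n\ge2$, and let $\mathbb H^{n+1}$ be the unit ball with the metric $2|dx|/(1-|x|^2)$. Let $\mu$ be normalized volume on $S^n$, and let
$$d\mu_x(\zeta)=\Big(\frac{1-|x|^2}{|\zeta-x|^2}\Big)^n d\mu(\zeta)$$
be the visual measure at $x$. Suppose $f:S^n\to S^n$ is continuous and $f_*\mu$ has no atoms. Its *barycentric extension* $\mathcal Ef:\mathbb H^{n+1}\to\mathbb H^{n+1}$ sends $x$ to the conformal barycenter of $f_*\mu_x$ (Douady–Earle [DE]; see also Petersen [P]). Norms of $D\mathcal Ef$ always refer to the hyperbolic metric.

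A nonconstant continuous map $f\in W^{1,n}(S^n,S^n)$ is *$K$-quasiregular* if $\|Df\|^n\le KJ_f$ almost everywhere. Rational maps are the case $n=2$, $K=1$.

### Previous results

Pankka and Souto [PS, Proposition 2.1] showed by compactness that barycentric extensions of $K$-quasiregular maps of degree $d$ have Lipschitz constant at most some $L(K,d,n)$. Luo [L1, Theorems 1.1 and B.1] proved
$$\|D\mathcal Ef\|\le \frac{27}{2\log 3}\,d\approx 12.3\,d$$
for rational maps, and $\|D\mathcal Ef\|\le C(n)(Kd)^{1/(n-1)}$ for quasiregular maps. The first bound is the basis of his construction of limiting dynamics on $\mathbb R$-trees.

Luo observed that $z^d$ forces the constant in the first bound to be at least $1$, and conjectured that $1$ is the true constant. Later work [L2, FG] uses the bound with an unspecified universal constant. I know of no earlier improvement of either bound.

### New results

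**Theorem 1.** Let $f$ be a rational map of degree $d\ge2$.

(a) $\|D\mathcal Ef(x)\|\le d$ for every $x\in\mathbb H^3$.

(b) Equality holds at $x$ if and only if $f$ is $z^d$ up to pre- and post-composition with Möbius maps, and $x$ lies on the geodesic joining the two critical points of $f$.

(c) The Lipschitz constant of $\mathcal Ef$ equals $d$ if and only if $f$ has a point of local degree $d$. In particular it equals $d$ for every polynomial.

To state the general result, we use cylindrical coordinates
$$\zeta=(\theta\operatorname{sech}s,\ \tanh s),\qquad (s,\theta)\in\mathbb R\times S^{n-1},$$
on $S^n$ minus the poles $\pm e_{n+1}$. The round metric is $\operatorname{sech}^2 s\,(ds^2+d\theta^2)$. For $\Lambda\ge1$ and $g:S^{n-1}\to S^{n-1}$, let $f_{\Lambda,g}$ be the map that fixes the poles and is given elsewhere by
$$f_{\Lambda,g}(s,\theta)=(\Lambda s,\,g(\theta)).$$

**Theorem 2.** Let $f:S^n\to S^n$ be $K$-quasiregular of degree $d$, and put $\Lambda=(Kd)^{1/(n-1)}$.

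(a) $\|D\mathcal Ef(x)\|\le\Lambda$ for every $x\in\mathbb H^{n+1}$.

(b) Equality holds at $x$ if and only if $L\circ f\circ M=f_{\Lambda,g}$, where $L,M$ are orientation-preserving Möbius maps, $M(0)=x$, and $g$ is a $\Lambda$-Lipschitz map with Jacobian equal to $d$ almost everywhere.

(c) The bound is attained whenever $K\ge d^{n-2}$. This covers all $(K,d)$ when $n=2$, and all $K$ when $d=1$. There is also a constant $K_0(n)$ such that the bound is attained whenever $K\ge K_0(n)$ and $d$ is an $(n-1)$-th power.

For example, a $K$-quasiconformal conjugacy between two arbitrary Kleinian groups extends to a canonical real-analytic, equivariant, $K$-Lipschitz map of $\mathbb H^3$.

The next bound does not involve the global degree. For a closed round disc $D\subset\hat{\mathbb C}$, let $\operatorname{hull}D$ be the hyperbolic half-space whose ideal boundary is $D$.

**Theorem 3.** Let $f$ be a nonconstant rational map that takes each value at most $m$ times outside a union of closed round discs $D_1,\dots,D_j$, where $m\geq 1$. If
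$$\rho:=\sum_i\operatorname{sech}\operatorname{dist}(x,\operatorname{hull}D_i)<\tfrac13,$$
then
$$\|D\mathcal Ef(x)\|\le\frac{m}{(1-3\rho)^2}.$$
Moreover, for every $a\in\hat{\mathbb C}$,
$$\limsup_{x\to a}\|D\mathcal Ef(x)\|=\deg_af,$$
where $\deg_a f$ is the local degree.

Finally, let $\mathcal X_k=SL_{k+1}(\mathbb C)/SU(k+1)$ be the space of positive definite Hermitian matrices of determinant $1$. Give it the Hilbert metric
$$\operatorname{dist}(H,H')=\tfrac12\log\frac{\lambda_{\max}(H^{-1}H')}{\lambda_{\min}(H^{-1}H')}.$$
Then $\mathcal X_1=\mathbb H^3$. Section 6 defines the barycentric extension in this setting.

**Theorem 4.** Let $k,N\ge1$, and let $f:\mathbb P^k\dashrightarrow\mathbb P^N$ be given by $N+1$ linearly independent forms of degree $d$. Then $\mathcal Ef:\mathcal X_k\to\mathcal X_N$ is $kNd$-Lipschitz.

For endomorphisms of $\mathbb P^k$, linear growth in $d$ is optimal. We do not claim that the factor $kN$ is optimal unless $k=N=1$.

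### Method

Implicit differentiation writes $D\mathcal Ef$ as a product of two matrices. Luo bounds the two factors separately, using the length–area principle and the spherical isoperimetric inequality on the preimage of one annulus.

We use the same two tools, but we do not separate the factors. We pair the derivative identity with a single target vector, as in Besson–Courtois–Gallot [BCG]. This leaves a scalar inequality. We prove it with its sharp constant by treating all level sets at once, in the manner of classical symmetrization [PSz].

## 2. Preliminaries

Put $c_n=|S^{n-1}|/|S^n|$. For a unit vector $v$, write $\zeta_v=\langle\zeta,v\rangle$. Under $\mu$, the function $\zeta_v$ has density $c_n(1-t^2)^{(n-2)/2}$ on $(-1,1)$.

Let $\operatorname{Per}(A;\Omega)$ be the perimeter of $A$ in an open set $\Omega\subset S^n$, divided by $|S^n|$. Write $\operatorname{Per}(A)=\operatorname{Per}(A;S^n)$. For the cap $C=\{\zeta_v>h\}$ and $r=\sqrt{1-h^2}$, direct computation gives
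$$\operatorname{Per}(C)=c_nr^{n-1},\qquad n\int_C\zeta_v\,d\mu=c_nr^n.\tag{1}$$

We use the following standard facts.

* **Isoperimetry** [BZ]. A measurable subset of $S^n$ has perimeter at least that of a cap of the same measure.

* **Coarea** [AFP]. For $u\in W^{1,1}(S^n)$ and Borel $\psi\ge0$,
$$\int_\Omega\psi(u)|\nabla u|\,d\mu=\int\psi(t)\operatorname{Per}(\{u>t\};\Omega)\,dt.$$

* **Quasiregular maps** [R]. A quasiregular self-map $f$ of $S^n$ of degree $d$ is open, surjective and at most $d$-to-one. For Borel $\psi\ge0$,
$$\int_\Omega(\psi\circ f)J_f\,d\mu=\int\psi(\eta)\,\#(f^{-1}(\eta)\cap\Omega)\,d\mu(\eta).$$

* **Barycenters** [DE, P]. The barycenter of a nonatomic probability measure $\nu$ is the unique minimum of the proper, strictly geodesically convex function
$$y\mapsto\int\log\frac{|\eta-y|^2}{1-|y|^2}\,d\nu(\eta).$$
It is $0$ exactly when $\int\eta\,d\nu(\eta)=0$. It depends continuously on $\nu$ in the weak topology on nonatomic measures. The map $\mathcal Ef$ is real analytic. It is also *natural*: $\mathcal E(L\circ f\circ M)=L\circ\mathcal Ef\circ M$ for Möbius maps $L,M$.

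By naturality, in estimating $D\mathcal Ef(x)$ we may assume $x=0$ and $\mathcal Ef(0)=0$. The following lemma is a scalar form of [L1, Proposition 2.1].

**Lemma 5.** Suppose $\mathcal Ef(0)=0$ and $D\mathcal Ef(0)v=\lambda w$, where $v,w$ are Euclidean unit vectors. Put $u=\langle f,w\rangle$. Then $\int u\,d\mu=0$, $\int(1-u^2)\,d\mu>0$, and
$$\lambda\int(1-u^2)\,d\mu=n\int u\,\zeta_v\,d\mu.\tag{2}$$

*Proof.* The first two assertions hold because $f_*\mu$ has barycenter $0$ and no atoms.

Let $M_{-y}$ be the hyperbolic translation, along the geodesic through $y$ and $0$, that sends $y$ to $0$. Then $y=\mathcal Ef(x)$ satisfies $\int M_{-y}\circ f\,d\mu_x=0$. Uniformly on the sphere,
$$M_{-y}(\eta)=\eta-2y+2\langle y,\eta\rangle\eta+O(|y|^2),\qquad \frac{d\mu_x}{d\mu}=1+2n\langle x,\zeta\rangle+O(|x|^2).$$
Put $x=tv$, so that $y=t\lambda w+O(t^2)$. Differentiating at $t=0$ and taking the inner product with $w$ gives (2). ∎

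## 3. A sharp inequality for functions on the sphere

Let $u:S^n\to[-1,1]$ be continuous and in $W^{1,n}$. We say that $u$ satisfies $(E_\Lambda)$ on an open set $\Omega$ if
$$\int_{\Omega\cap\{|u|<1\}}\phi(u)|\nabla u|^n\,d\mu\le\Lambda^{n-1}c_n\int_{-1}^1\phi(t)(1-t^2)^{n-1}\,dt$$
for every Borel function $\phi\ge0$ on $(-1,1)$.

For $-1<t<1$, let $A_t=\{u>t\}$. Define $h(t)\in[-1,1]$ by $\mu\{\zeta_v>h(t)\}=\mu(A_t)$. The function $h$ is monotone and does not depend on $v$. Put
$$r(t)=\sqrt{1-h(t)^2},\qquad T=c_n\int_{-1}^1r(t)^n\,dt,\qquad V=\int(1-u^2)\,d\mu.$$
Both $T$ and $V$ are finite.

**Proposition 6.**

(a) For every unit vector $v$, we have $n\int u\zeta_v\,d\mu\le T$. If equality holds, then for almost every $t$ the set $A_t$ agrees with $\{\zeta_v>h(t)\}$ up to a null set.

(b) If $u$ satisfies $(E_\Lambda)$ on $\Omega$, then
$$\int_{-1}^1r(t)\operatorname{Per}(A_t;\Omega)\,dt\le T^{1/n}(\Lambda V)^{(n-1)/n}.$$

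(c) If $u$ satisfies $(E_\Lambda)$ on $S^n$, then
$$n\int u\,\zeta_v\,d\mu\ \le\ T\ \le\ \Lambda\int(1-u^2)\,d\mu.\tag{3}$$

*Proof.* (a) Let $C_t=\{\zeta_v>h(t)\}$. Since $\mu(C_t)=\mu(A_t)$,
$$\int_{C_t}\zeta_v\,d\mu-\int_{A_t}\zeta_v\,d\mu=\int(1_{C_t}-1_{A_t})(\zeta_v-h(t))\,d\mu.$$
The last integrand is nonnegative. Its integral vanishes only if $A_t=C_t$ up to a null set. Now $u=-1+\int_{-1}^11_{A_t}\,dt$ and $\int\zeta_v\,d\mu=0$. Hence, by (1),
$$n\int u\zeta_v\,d\mu=\int_{-1}^1n\int_{A_t}\zeta_v\,d\mu\,dt\le c_n\int_{-1}^1r(t)^n\,dt=T.$$

(b) Let $\Omega'=\Omega\cap\{|u|<1\}$. The coarea formula and Hölder's inequality give
$$\int_{-1}^1r(t)\operatorname{Per}(A_t;\Omega)\,dt=\int_{\Omega'}r(u)|\nabla u|\,d\mu\le\Big(\int_{\Omega'}\frac{r(u)^n|\nabla u|^n}{(1-u^2)^{n-1}}\,d\mu\Big)^{1/n}V^{(n-1)/n}.\tag{4}$$
Condition $(E_\Lambda)$ with $\phi(t)=r(t)^n(1-t^2)^{1-n}$ gives
$$\int_{\Omega'}\frac{r(u)^n|\nabla u|^n}{(1-u^2)^{n-1}}\,d\mu\le\Lambda^{n-1}T.\tag{5}$$
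Substituting (5) into (4) proves (b).

(c) By isoperimetry and (1), $c_nr(t)^{n-1}\le\operatorname{Per}(A_t)$. Multiply by $r(t)$, integrate, and apply (b). This gives $T\le T^{1/n}(\Lambda V)^{(n-1)/n}$, and so $T\le\Lambda V$. ∎

## 4. Proof of Theorem 2

**Lemma 7.** Let $f:S^n\to S^n$ be $K$-quasiregular and at most $m$-to-one on an open set $\Omega$. For every unit vector $w$, the function $u=\langle f,w\rangle$ satisfies $(E_\Lambda)$ on $\Omega$ with $\Lambda^{n-1}=Km$.

*Proof.* The spherical gradient of $\zeta_w$ has length $(1-\zeta_w^2)^{1/2}$. So almost everywhere
$$|\nabla u|^n\le(1-u^2)^{n/2}\|Df\|^n\le K(1-u^2)^{n/2}J_f.\tag{6}$$
Multiply by $\phi(u)$, integrate, and change variables:
$$\int_{\Omega\cap\{|u|<1\}}\phi(u)|\nabla u|^n\,d\mu\le Km\int\phi(\zeta_w)(1-\zeta_w^2)^{n/2}\,d\mu=Km\,c_n\int_{-1}^1\phi(t)(1-t^2)^{n-1}\,dt.\qquad∎$$

### The bound

Normalize so that $x=0=\mathcal Ef(0)$, and let $\lambda=\|D\mathcal Ef(0)\|$. Choose unit vectors $v,w$ with $D\mathcal Ef(0)v=\lambda w$, and put $u=\langle f,w\rangle$. By Lemma 7, $u$ satisfies $(E_\Lambda)$ on $S^n$ with $\Lambda^{n-1}=Kd$. Then (2) and (3) give
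$$\lambda V=n\int u\zeta_v\,d\mu\le T\le\Lambda V.\tag{7}$$
Since $V>0$, we get $\lambda\le\Lambda$. This proves (a).

### Equality forces the normal form

Suppose $\lambda=\Lambda$. Rotating the source and the target, we may assume $v=w=e_{n+1}$. By (7), $T=\Lambda V>0$. Therefore equality holds in Proposition 6(a), in (4) and in (5), with $\Omega=S^n$.

*Step 1: $u$ depends only on $\zeta_v$.* By the equality case of Proposition 6(a),
$$u=-1+\int_{-1}^11_{\{\zeta_v>h(t)\}}\,dt\quad\text{a.e.}$$
Since $u$ is continuous, $u=G(\zeta_v)$ everywhere, with $G$ continuous and nondecreasing. The map $f$ is open, so $G$ is not constant on any interval. The map $f$ is onto, so $G$ is an increasing homeomorphism of $[-1,1]$. It follows that $h=G^{-1}$.

In cylindrical coordinates we therefore have
$$f(s,\theta)=(U(s),g(s,\theta)),\qquad u=\tanh U(s),\qquad r(u)=\operatorname{sech}s.$$
Here $U$ is increasing. It is locally absolutely continuous because $f\in W^{1,n}$.

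*Step 2: $U(s)=\Lambda s$.* Equality in Hölder's inequality (4) gives a constant $\kappa$ with
$$r(u)^n|\nabla u|^n(1-u^2)^{1-n}=\kappa(1-u^2)\quad\text{a.e.}$$
Integrating and using equality in (5), we get $\kappa V=\Lambda^{n-1}T=\Lambda^nV$. Hence
$$r(u)|\nabla u|=\Lambda(1-u^2)\quad\text{a.e.}\tag{8}$$
Since $|\nabla u|=(1-u^2)\,U'(s)\cosh s$, this says that $U'=\Lambda$ almost everywhere. So $U(s)=\Lambda s+b$ for a constant $b$.

The integral $\int\tanh(\Lambda s+b)\,d\mu$ is strictly increasing in $b$ and vanishes at $b=0$. As $\int u\,d\mu=0$, we get $b=0$.

*Step 3: the angular part.* The weight $\phi$ used in (5) is now strictly positive. So equality in (5) forces both inequalities in (6) to be equalities almost everywhere.

Give the source and the target the product metric $ds^2+d\theta^2$. By (6) and (8), the norm of the derivative of $f$ in these metrics is
$$\|Df\|\,\frac{\operatorname{sech}s}{\operatorname{sech}U}=\frac{r(u)|\nabla u|}{1-u^2}=\Lambda.$$
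But $\partial_sf=(\Lambda,\partial_sg)$, so $\partial_sg=0$. Thus $g=g(\theta)$, and $g$ is $\Lambda$-Lipschitz.

The equation $\|Df\|^n=KJ_f$ is unchanged by conformal changes of metric. In the product metrics it reads $\Lambda^n=K\Lambda J_g$. Hence $J_g=d$ almost everywhere.

### The normal form gives equality

Let $\Lambda^{n-1}=Kd$, and let $g$ be $\Lambda$-Lipschitz with $J_g=d$ almost everywhere. Then $g$ has degree $d$. The degree formula $\int(\psi\circ g)J_g=d\int\psi$ shows that $g$ preserves volume on $S^{n-1}$. In particular $\int g=0$.

In the product metrics, the derivative of $f=f_{\Lambda,g}$ has norm $\Lambda$ and Jacobian $\Lambda d=\Lambda^n/K$. In the round metrics its norm is $\Lambda\cosh s/\cosh\Lambda s\le\Lambda$. So $f$ is Lipschitz and $K$-quasiregular. It has degree $d$, being a suspension of $g$.

Since $\int g=0$ and $\tanh\Lambda s$ is odd, $\int f\,d\mu=0$. Thus $\mathcal Ef(0)=0$.

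The Möbius map $\tau_a(s,\theta)=(s+a,\theta)$ translates the axis joining the poles by hyperbolic distance $a$. We have $f\circ\tau_a=\tau_{\Lambda a}\circ f$, so naturality gives
$$\mathcal Ef(\tau_a(0))=\tau_{\Lambda a}(0).\tag{9}$$
Hence $\|D\mathcal Ef\|=\Lambda$ along the whole axis. This completes the proof of (b).

### Existence of extremal maps

By the preceding subsection, it suffices to find a $\Lambda$-Lipschitz map $g$ with Jacobian $d$.

Regard $S^{n-1}$ as a subset of $\mathbb C\times\mathbb R^{n-2}$. The winding map $g(te^{i\varphi},y)=(te^{id\varphi},y)$ is $d$-Lipschitz with Jacobian $d$. It qualifies when $d\le\Lambda$, that is, when $K\ge d^{n-2}$.

For the last assertion of (c), put $l=n-1$. Let $\Gamma$ be the group of orientation-preserving maps of $\mathbb R^l$ of the form $x\mapsto(\pm x_1,\dots,\pm x_l)+2b$ with $b\in\mathbb Z^l$. The quotient $\mathbb R^l/\Gamma$ consists of two copies of $[0,1]^l$ glued along their boundaries. For an integer $q\ge1$, multiplication by $q$ descends to a $q$-Lipschitz map $g_q$ of this quotient with Jacobian $q^l$.

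There is a bi-Lipschitz map with constant Jacobian from a cube onto a ball [GHKR]. The radial map that matches normalized volumes is such a map from the ball onto a hemisphere. Composing and doubling, we obtain a bi-Lipschitz map $\Psi:\mathbb R^l/\Gamma\to S^l$ with constant Jacobian. Let $B=B(n)$ be its bi-Lipschitz constant.

Then $g=\Psi\circ g_q\circ\Psi^{-1}$ is $B^2q$-Lipschitz with Jacobian $d=q^l$. It qualifies whenever $K\ge K_0(n):=B^{2l}$. This proves (c). ∎

## 5. Proofs of Theorems 3 and 1

Here $n=2$. So $c_2=\frac12$ and $r(t)^2=4\mu(A_t)(1-\mu(A_t))$.

### The local bound

Normalize so that $x=0=\mathcal Ef(0)$, and choose $\lambda,v,w,u$ as in (7). We may assume $\lambda\ge1$. Lemma 5 and Proposition 6(a) give
$$V\le\lambda V\le T.\tag{10}$$

We first show that $T\ge\frac12$. By Cauchy–Schwarz,
$$\int_{-1}^1r(t)\,dt\le2\sqrt T.\tag{11}$$
Since $\int u\,d\mu=0$, we have $u=\int_{-1}^1(1_{A_t}-\mu(A_t))\,dt$. Minkowski's inequality gives
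$$\sqrt{1-V}=\|u\|_{L^2(\mu)}\le\int_{-1}^1\frac{r(t)}2\,dt\le\sqrt T.$$
Thus $T+V\ge1$, and (10) gives $T\ge\frac12$.

Next we prove an isoperimetric inequality relative to $\Omega=S^2\setminus\bigcup_i D_i$. Let $R_i=\operatorname{dist}(0,\operatorname{hull}D_i)$. Since $\rho<1$, each $R_i$ is positive. So $D_i$ is smaller than a hemisphere, and its boundary has length $2\pi\operatorname{sech}R_i$. Hence $\sum_i\operatorname{Per}(D_i)=\rho/2$.

For $0\le\sigma\le1$, let $F_\sigma$ be the union of the discs obtained from the $D_i$ by keeping their centers and multiplying their spherical radii by $\sigma$. Then $\operatorname{Per}(F_\sigma)\le\rho/2$.

Given $t$, choose $\sigma$ by continuity so that $\mu(F_\sigma)=\mu(A_t\setminus\Omega)$. The set $(A_t\cap\Omega)\cup F_\sigma$ then has measure $\mu(A_t)$. Isoperimetry gives
$$\tfrac12r(t)\le\operatorname{Per}(A_t\cap\Omega)+\operatorname{Per}(F_\sigma)\le\operatorname{Per}(A_t;\Omega)+\rho.$$
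The last step uses that $\partial\Omega$ contributes at most $\rho/2$ to the perimeter of $A_t\cap\Omega$.

Multiply by $r(t)$ and integrate. By Lemma 7, $u$ satisfies $(E_m)$ on $\Omega$. So Proposition 6(b), (11) and $T\ge\frac12$ give
$$T\le\sqrt{mTV}+2\rho\sqrt T\le\sqrt{mTV}+3\rho T.$$
Therefore $(1-3\rho)^2T\le mV$. With (10), this gives $\lambda\le m/(1-3\rho)^2$.

### The boundary formula

Let $m=\deg_af$. The map $f$ is at most $m$-to-one on a small open round disc about $a$. Let $D$ be the complement of that disc. As $x\to a$, we have $\operatorname{dist}(x,\operatorname{hull}D)\to\infty$. The local bound then gives $\limsup_{x\to a}\|D\mathcal Ef(x)\|\le m$.

For the reverse inequality, use Möbius maps to arrange that $a=0\in\hat{\mathbb C}$ and $f(z)=z^m+O(z^{m+1})$. As $\varepsilon\downarrow0$, the maps $f_\varepsilon(z)=\varepsilon^{-m}f(\varepsilon z)$ converge pointwise on $\mathbb C$ to $z^m$. By dominated convergence and continuity of the barycenter, $\mathcal Ef_\varepsilon\to\mathcal E(z^m)$ pointwise.

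Fix distinct points $p,q$ on the geodesic from $0$ to $\infty$. Let $\delta_\varepsilon$ be the isometry extending $z\mapsto\varepsilon z$. By naturality, and by (9) applied to $z^m$,
$$\frac{\operatorname{dist}(\mathcal Ef(\delta_\varepsilon p),\mathcal Ef(\delta_\varepsilon q))}{\operatorname{dist}(\delta_\varepsilon p,\delta_\varepsilon q)}=\frac{\operatorname{dist}(\mathcal Ef_\varepsilon(p),\mathcal Ef_\varepsilon(q))}{\operatorname{dist}(p,q)}\longrightarrow m.$$
The segments $[\delta_\varepsilon p,\delta_\varepsilon q]$ converge to $a$, so the upper limit is at least $m$. This proves Theorem 3. ∎

### Proof of Theorem 1

Part (a) is Theorem 2(a) with $n=2$ and $K=1$.

A Lipschitz circle map with Jacobian $d$ has the form $g(\theta)=c\,\theta^d$ with $|c|=1$. In the coordinate $z=e^s\theta$, the map $f_{d,g}$ is then $cz^d$. So (b) follows from Theorem 2(b) and (9).

If $f$ has a point of local degree $d$, then $\sup\|D\mathcal Ef\|=d$ by (a) and Theorem 3.

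Suppose $f$ has no such point. By Theorem 3 and compactness of the sphere, $\|D\mathcal Ef\|\le d-\frac12$ outside some compact subset of $\mathbb H^3$. On that compact set, the continuous function $\|D\mathcal Ef\|$ is strictly less than $d$ by (b). So its supremum over $\mathbb H^3$ is less than $d$. This proves (c). ∎

## 6. Projective spaces

### Definition of the extension

In this section, $\mu$ is the unitarily invariant probability measure on $\mathbb P^k$. For a Hermitian matrix $Z$, put
$$q_Z([z])=\frac{\langle Zz,z\rangle}{|z|^2},\qquad \operatorname{osc}Z=\lambda_{\max}(Z)-\lambda_{\min}(Z).$$
A matrix $B\in SL_{k+1}(\mathbb C)$ acts isometrically on $\mathcal X_k$ by $H\mapsto BHB^*$. The visual measure at $H=BB^*$ is
$$\mu_H=B_*\mu=(q_{H^{-1}})^{-(k+1)}\mu.$$

We use the standard barycenter on projective space (cf. [BLY]), and recall its construction. Let $\nu$ be a probability measure on $\mathbb P^N$ that gives zero mass to every hyperplane. On $\mathcal X_N$ define
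$$\Phi_\nu(H)=\int\log q_{H^{-1}}\,d\nu.$$
For Hermitian traceless $Y\ne0$, the function $t\mapsto\Phi_\nu(e^{tY})$ has:

* first derivative $-\int q_Y\,d\nu$ at $t=0$;
* second derivative $\int(q_{Y^2}-q_Y^2)\,d\nu>0$ at $t=0$;
* limiting slope $-\lambda_{\min}(Y)>0$ as $t\to+\infty$.

Also, $\Phi_{B_*\nu}(BHB^*)-\Phi_\nu(H)$ does not depend on $H$. So $\Phi_\nu$ has positive definite Hessian everywhere for the invariant Riemannian metric, and it is proper.

The unique minimum of $\Phi_\nu$ is the *barycenter* of $\nu$. It is equivariant, and it equals $I$ exactly when $\int q_Z\,d\nu=\operatorname{tr}Z/(N+1)$ for all Hermitian $Z$.

For $f$ as in Theorem 4, the measure $f_*\mu_H$ gives zero mass to hyperplanes. Define $\mathcal Ef(H)$ to be its barycenter. This map is natural under linear changes of coordinates, and it is smooth by the implicit function theorem. For $k=N=1$ it is the extension considered above.

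### An inequality on a line

**Lemma 8.** Let $P,Q$ be nonzero vectors of binary forms of degree $d$, and let $\gamma=|P|^2/(|P|^2+|Q|^2)$ on $\mathbb P^1$. For every Hermitian $2\times2$ matrix $X$,
$$2\int\gamma\Big(q_X-\int q_X\,d\mu\Big)d\mu\le d\cdot\operatorname{osc}X\int\gamma(1-\gamma)\,d\mu.$$

*Proof.* Cancelling a factor common to all entries of $P$ and $Q$ only lowers $d$. So we may assume that $u=2\gamma-1$ is smooth on $\mathbb P^1=S^2$. We claim that $u$ satisfies $(E_d)$ on $S^2$.

Write $u=\tanh U$, where $U=\log|P|-\log|Q|$. The functions $\log|P|$ and $\log|Q|$ are plurisubharmonic and logarithmically homogeneous of degree $d$. Hence, as distributions on the sphere,
$$\Delta U\,dA=2\pi(\alpha-\beta).$$
Here $dA=4\pi\,d\mu$, and $\alpha,\beta$ are positive measures of mass $d$.

Let $0\le\chi\in C_c^\infty(\mathbb R)$, and put $\Theta(t)=\int_{-\infty}^t\chi$. The function $\Theta(U)$ is smooth on $S^2$, because $\Theta$ is constant near $\pm\infty$. Integration by parts gives
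$$\int\chi(U)|\nabla U|^2\,dA=2\pi\Big(\int\Theta(U)\,d\beta-\int\Theta(U)\,d\alpha\Big)\le2\pi d\int_{\mathbb R}\chi.$$
Taking $\chi(t)=\phi(\tanh t)\operatorname{sech}^4t$ gives the inequality in $(E_d)$ for all $0\le\phi\in C_c^\infty(-1,1)$. This is an inequality between finite measures on $(-1,1)$, so it extends to Borel $\phi\ge0$. The claim follows.

For a suitable unit vector $v$, we have $q_X-\int q_X\,d\mu=\frac12(\operatorname{osc}X)\,\zeta_v$. Also $1-u^2=4\gamma(1-\gamma)$. The lemma now follows from (3) with $n=2$ and $\Lambda=d$. ∎

### Proof of Theorem 4

Any two points of $\mathcal X_k$ are joined by a path $Be^{tX}B^*$, $0\le t\le1$, with $X$ Hermitian and traceless. This path has constant speed $\frac12\operatorname{osc}X$, equal to the distance between the two points.

By naturality, it therefore suffices to prove the following. If $\mathcal Ef(I)=I$ and $\mathcal Ef(e^{tX})=e^{Y(t)}$ with $Y(t)=tY+O(t^2)$, then
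$$\operatorname{osc}Y\le kNd\cdot\operatorname{osc}X.$$

After a unitary change of coordinates in the target, $Y=\operatorname{diag}(y_0,\dots,y_N)$ with $y_0\ge\dots\ge y_N$. Fix $0\le j<N$, and let $\Pi$ be the orthogonal projection onto the coordinates $0,\dots,j$. Put
$$p_a=\frac{|f_a|^2}{\sum_b|f_b|^2},\qquad \gamma=q_\Pi\circ f=p_0+\dots+p_j.$$

By the definition of $\mathcal Ef$, the integral $\int q_\Pi(e^{-Y(t)/2}f)\,d\mu_{e^{tX}}$ does not depend on $t$. Differentiating at $t=0$ gives
$$\int\sum_{a\le j<b}(y_a-y_b)p_ap_b\,d\mu=(k+1)\int\gamma\,q_X\,d\mu.$$
Every difference $y_a-y_b$ in this sum is at least $y_j-y_{j+1}$. Hence
$$(y_j-y_{j+1})\int\gamma(1-\gamma)\,d\mu\le(k+1)\int\gamma\,q_X\,d\mu.\tag{12}$$

We bound the right side by averaging over lines. Choose a projective line $\ell$ at random from the unitarily invariant distribution. Then choose $z\in\ell$ according to the normalized area $\mu_\ell$ of $\ell$. The point $z$ has law $\mu$.

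Given $z$, the line $\ell$ is spanned by $z$ and a uniformly distributed point $z'\in\mathbb P(z^\perp)$. We have $\int q_X\,d\mu_\ell=\frac12(q_X(z)+q_X(z'))$. Since $\operatorname{tr}X=0$, the conditional mean of $q_X(z')$ is $-q_X(z)/k$. Therefore
$$\mathbf E\Big[q_X(z)-\int q_X\,d\mu_\ell\ \Big|\ z\Big]=\frac{k+1}{2k}\,q_X(z).$$

On almost every line, neither $(f_0,\dots,f_j)$ nor $(f_{j+1},\dots,f_N)$ vanishes identically. The compression of $X$ to any $2$-plane has oscillation at most $\operatorname{osc}X$. So Lemma 8 gives
$$(k+1)\int\gamma\,q_X\,d\mu=k\,\mathbf E\Big[2\int\gamma\Big(q_X-\int q_X\,d\mu_\ell\Big)d\mu_\ell\Big]\le kd\cdot\operatorname{osc}X\int\gamma(1-\gamma)\,d\mu.$$
Since $\int\gamma(1-\gamma)\,d\mu>0$, comparison with (12) yields
$$y_j-y_{j+1}\le kd\cdot\operatorname{osc}X.$$
Summing over $j=0,\dots,N-1$ proves the theorem. ∎

To see that linear growth in $d$ is necessary, take $f=(z_0^d:\dots:z_k^d)$. The measure $f_*\mu$ is invariant under coordinate permutations and diagonal unitary matrices, so its barycenter is $I$. Naturality then gives $\mathcal Ef(H)=H^d$ for diagonal $H$. So the Lipschitz constant of $\mathcal Ef$ is at least $d$.
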